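\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbf R}
\newcommand{\p}{\partial}
\newcommand{\nh}{\nabla_h}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\wn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{On the global regularity of the 3D quasi-geostrophic equation with only vertical or only horizontal viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the continuously stratified quasi-geostrophic equation on $\R^3$ with anisotropic viscosity and thermal diffusivity. The dissipation acts on the potential vorticity through a nonlocal operator, which in general has no maximum principle. We prove that all data in $H^s$, $s>5/2$, generate global regular solutions as soon as one of three coefficients is positive: the vertical viscosity, the horizontal viscosity or the horizontal diffusivity. In particular, vertical viscosity alone suffices.

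The main new step is to split the potential vorticity into two unknowns, one diffusing vertically and the other horizontally. The nonlocal part of the dissipation is collected in a single corrector, which is controlled by maximal regularity and a commutator estimate in the vertical variable.
\end{abstract}

\noindent{\bf Key words.} Quasi-geostrophic equation, partial dissipation, global regularity

\noindent{\bf AMS subject classifications.} 35Q86, 35B65, 76D03

\section{Introduction}
The three-dimensional quasi-geostrophic system with anisotropic dissipation is
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\zeta_t+u\cdot\nh\zeta-w_z=(\nu_h\Delta_h+\nu_v\p_z^2)\zeta,\\[2pt]
\theta_t+u\cdot\nh\theta+w=(\kappa_h\Delta_h+\kappa_v\p_z^2)\theta,\\[2pt]
u=\nh^\perp\psi,\qquad \zeta=\Delta_h\psi,\qquad \theta=\psi_z,
\end{array}
\right.
\end{equation}
where $x=(x_1,x_2,z)\in\R^3$, $\nh=(\p_1,\p_2)$, $\nh^\perp=(-\p_2,\p_1)$ and $\Delta_h=\p_1^2+\p_2^2$. Here $\psi$ is the stream function, $u$ the horizontal velocity, $\zeta$ the relative vorticity, $\theta$ the buoyancy and $w$ the ageostrophic vertical velocity. The constants $\nu_h,\nu_v\ge0$ are the viscosities and $\kappa_h,\kappa_v\ge0$ are the diffusivities. The constant Burger number has been scaled to one. The symbols $\nabla$ and $\Delta$ always refer to all three variables, and $\p_3=\p_z$.

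The system describes rapidly rotating, strongly stratified flows in the ocean and the atmosphere \cite{P}; see \cite{BB,DG} for rigorous derivations. Horizontal and vertical mixing are caused by different processes there, so the four coefficients are independent. For instance, the $\kappa_h$ term is the quasi-geostrophic form of the Gent--McWilliams closure \cite{GM}.

Since $u_z=\nh^\perp\theta$ is orthogonal to $\nh\theta$, one can eliminate $w$. The potential vorticity $q=\zeta+\theta_z=\Delta\psi$ solves
\begin{equation}\label{QG}
q_t+u\cdot\nh q+\Gamma q=0,\qquad u=\nh^\perp\Delta^{-1}q,
\end{equation}
where $\Gamma$ is the Fourier multiplier with symbol
\begin{equation}\label{Gamma}
\Gamma(\xi)=\frac{\nu_hk^4+\mu k^2m^2+\kappa_vm^4}{k^2+m^2},\qquad
\mu=\nu_v+\kappa_h,\quad k=|(\xi_1,\xi_2)|,\quad m=\xi_3 .
\end{equation}

Without dissipation, $\|q\|_{L^\infty}$ is conserved and global regularity follows as for the 2D Euler equation; see Bourgeois--Beale \cite{BB} and Chae \cite{Chae}. The same conservation law is used in the interior by Novack--Vasseur \cite{NV}, who treat the half-space with Ekman pumping. Dissipation destroys this mechanism. The symbol \eqref{Gamma} is homogeneous of degree two, so the kernel of $e^{-t\Gamma}$ can be positive only if it is Gaussian. This happens only when $\nu_h+\kappa_v=\nu_v+\kappa_h$. For all other coefficients there is no maximum principle.

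The results known in that situation use enough dissipation for energy methods to close. Charve \cite{Ch1} proved global well-posedness with full viscosity and full diffusivity. In \cite{Ch2} he studied the sign-changing kernel and obtained $L^p$ estimates, again with both coefficients positive. Scrobogna \cite{S} treated horizontal viscosity together with horizontal diffusivity on the torus. For the related primitive equations, the global results of Cao--Li--Titi \cite{CLT1,CLT2} likewise require horizontal viscosity and some thermal diffusion.

To our knowledge, global regularity for \eqref{QG} was open in the following cases:
\begin{itemize}
\item purely vertical dissipation with $\nu_v\neq\kappa_v$, including vertical viscosity alone;
\item Gent--McWilliams diffusion alone;
\item horizontal viscosity alone.
\end{itemize}
In the first two cases $\Gamma$ vanishes at $m=0$. Functions that vary slowly in $z$ therefore evolve almost by the 2D Euler equation, and one has to recover a pointwise bound on the vorticity without a maximum principle. In this paper we settle all three cases, with the single exception of vertical diffusivity acting alone.

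\subsection{Main result}
Write $V=\nabla\psi=(u_2,-u_1,\theta)$.

\begin{theorem}\label{main}
Let $\nu_h,\nu_v,\kappa_h,\kappa_v\ge0$ satisfy
\[
\nu_h+\nu_v+\kappa_h>0 .
\]
Let $s>5/2$ and $V_0=\nabla\psi_0\in H^s(\R^3)$. Then \eqref{QG} has a unique global solution with
\[
V\in C([0,\infty);H^s(\R^3)),\qquad V(0)=V_0.
\]
For every $T>0$, $\sup_{t\le T}\|V(t)\|_{H^s}$ is bounded in terms of $T$, $s$, the coefficients and $\|V_0\|_{H^s}$.
\end{theorem}

\noindent{\bf Note:} There is no smallness assumption on the data or on the differences between the coefficients. Together with the inviscid result, Theorem \ref{main} covers every choice of nonnegative coefficients except $\nu_h=\nu_v=\kappa_h=0<\kappa_v$. Our method does not apply to that case, and we leave it open.

\subsection{Some initial reductions}
For $i=1,2,3$ the vectors $\p_iu$ and $\nh\p_i\psi$ are orthogonal. Hence $u\cdot\nh q=\dv(u\cdot\nh V)$, and \eqref{QG} is equivalent to
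\begin{equation}\label{Veq}
V_t+\Gamma V=\nabla N,\qquad
N=-\Delta^{-1}(u\cdot\nh q)=-\sum_{l=1}^2\sum_{n=1}^3\Delta^{-1}\p_l\p_n(u_lV_n).
\end{equation}
Note that $-\nabla N$ is the orthogonal projection of $u\cdot\nh V$ onto gradients. The energy and enstrophy balances give
\begin{equation}\label{basic}
\left\{
\begin{array}{l}
\|V(t)\|_{L^2}\le\|V_0\|_{L^2},\\[2pt]
\displaystyle\|q(t)\|_{L^2}^2+2\int_0^t\big(\nu_h\|\nabla\nh u\|_{L^2}^2+\mu\|\nh V_z\|_{L^2}^2\big)\,dt'\le\|q_0\|_{L^2}^2 .
\end{array}
\right.
\end{equation}

The case $\nu_h>0$ is the easier one and is treated in Section \ref{sec:hor}. If $\nu_h=0$, then $\mu>0$, and replacing $\psi$ by $\mu^{-1}\psi(t/\mu,x)$ reduces matters to
\begin{equation}\label{vert}
\nu_h=0,\qquad\mu=1,\qquad\kappa_v=:\kappa\ge0 .
\end{equation}
Under \eqref{vert} we have
\begin{equation}\label{G0}
\Gamma=\Gamma_0+\kappa M=m^2+(\kappa-1)M,\qquad
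\Gamma_0:=\frac{k^2m^2}{|\xi|^2},\qquad M:=\frac{m^4}{|\xi|^2}.
\end{equation}
We use the same letter for a symbol and its operator.

\subsection{Change of variables: splitting the potential vorticity}
Assume \eqref{vert} and set
\[
\sigma=\psi_{zz},\qquad \zeta=q-\sigma,\qquad g=\Gamma_0\psi .
\]
Since $u_z\cdot\nh\theta=0$, we have $u\cdot\nh q=I+J_z$, where
\[
I=u\cdot\nh\zeta=\nh^\perp\cdot\dv_h(u\otimes u),\qquad
J=u\cdot\nh\theta=u_1\p_zu_2-u_2\p_zu_1 .
\]
Consequently
\[
I_z-\Delta_hJ=\sum_{i,l=1}^2\p_i\p_lS_{il},
\]
where each $S_{il}$ is a linear combination, with constant coefficients, of the entries of $u\otimes u_z$. Put
\begin{equation}\label{H}
H=\p_z\Delta^{-1}(I_z-\Delta_hJ)=\sum_{i,l=1}^2\p_z\p_i\p_l\Delta^{-1}S_{il}.
\end{equation}
Apply $\Delta_h\Delta^{-1}=1-\p_z^2\Delta^{-1}$ to \eqref{QG}. This gives $\zeta_t+\Gamma\zeta=-I+H$. By \eqref{G0} and the identity $M\zeta=g_{zz}$,
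\begin{equation}\label{zeta}
\zeta_t+u\cdot\nh\zeta-\zeta_{zz}=(1-\kappa)g_{zz}+H .
\end{equation}
Now subtract \eqref{zeta} from \eqref{QG}, which reads $q_t+u\cdot\nh q=\zeta_{zz}+\kappa\sigma_{zz}$. Since $\Delta g=-\Delta_h\sigma$, we obtain
\begin{equation}\label{sigma}
\sigma_t+u\cdot\nh\sigma-\Delta_h\sigma-\kappa\sigma_{zz}=\Delta_hg+\kappa g_{zz}-H .
\end{equation}
Both equations have local diffusion. Moreover, by \eqref{H}, $H$ is both a vertical derivative and a horizontal divergence. So each right-hand side is a divergence in those directions in which its own equation diffuses.

We also need an equation for the velocity. From \eqref{Veq} and \eqref{G0},
\begin{equation}\label{ueq}
u_t+u\cdot\nh u-u_{zz}=(1-\kappa)Mu+E,\qquad E=(-W_2,W_1),\quad W=u\cdot\nh V+\nabla N .
\end{equation}
Here $\dv W=0$, and $\curl W=\sum_{l=1}^2\nabla u_l\times\p_lV$ because $\curl V=0$. The Calder\'on--Zygmund inequality therefore gives
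\begin{equation}\label{E}
\|\nabla E\|_{L^p}\le C\|q\|_{L^{2p}}^2,\qquad 1<p<\infty .
\end{equation}

The computation leading to \eqref{zeta} is a form of the classical omega equation for $w$, see \cite{HDD}. The general scheme of passing to a modified vorticity and controlling the errors by commutator and smoothing estimates is that of Hmidi--Keraani--Rousset \cite{HKR} for the 2D Boussinesq system.

\subsection{Regularity criterion}
\begin{proposition}\label{local}
Let $s>5/2$ and let $V_0\in H^s$ be a gradient field. Then \eqref{Veq} has a unique maximal solution $V\in C([0,T^*);H^s)$, and $\|V(t)\|_{H^s}$ is unbounded on $[0,T^*)$ if $T^*<\infty$. If $V_0\in H^r$ with $r\ge s$, then for $t<T^*$
\begin{equation}\label{Hs}
\|V(t)\|_{H^r}\le\|V_0\|_{H^r}\exp\Big(C_r\int_0^t\|\nabla u\|_{L^\infty}\,dt'\Big).
\end{equation}
If $V'$ is a second solution, then, as long as both exist,
\begin{equation}\label{stab}
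\|V(t)-V'(t)\|_{L^2}\le\|V_0-V_0'\|_{L^2}\exp\Big(C\int_0^t\|\nabla u\|_{L^\infty}\,dt'\Big).
\end{equation}
\end{proposition}

This is the standard energy method for the Euler equations, see \cite[Chapter 3]{MB}. The projection onto gradients replaces the Leray projection, and the nonnegative multiplier $\Gamma$ has a good sign in every $L^2$-based estimate. The only point to observe is that $|\nh V|=|\nabla u|$. The Kato--Ponce inequality \cite{KP} then gives
\[
\big\|[(1-\Delta)^{r/2},u\cdot\nh]V\big\|_{L^2}
\le C\big(\|\nabla u\|_{L^\infty}\|V\|_{H^r}+\|u\|_{H^r}\|\nh V\|_{L^\infty}\big)
\le C\|\nabla u\|_{L^\infty}\|V\|_{H^r},
\]
which yields \eqref{Hs}. Similarly, \eqref{stab} follows from $|(u-u')\cdot\nh V|\le|V-V'|\,|\nabla u|$.

From now on we fix $s>5/2$ and $T_0>0$. We consider a solution with $V_0\in H^\infty=\bigcap_rH^r$ on an interval $[0,T]$, where $T<\min(T_0,T^*)$. The letter $K$ denotes constants depending only on $T_0$, $s$, the coefficients, the Lebesgue exponent in use and an upper bound for $\|V_0\|_{H^s}$. Theorem \ref{main} reduces to the a priori estimate
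\begin{equation}\label{goal}
\sup_{t\le T}\|V(t)\|_{H^s}\le K .
\end{equation}
Indeed, \eqref{goal} shows that $H^\infty$ data generate global solutions. For general $V_0\in H^s$, mollify the data. The resulting solutions are uniformly bounded in $H^s$ on $[0,T_0]$, and by \eqref{stab} they converge to $V$ in $L^2$ for $t<T^*$. Hence $V$ obeys \eqref{goal} as well, and $T^*=\infty$.

\subsection{Strategy of the proof and organization of the paper}
Section \ref{sec:pre} lists the linear tools, whose proofs are in the Appendix. In Section \ref{sec:vert} we prove \eqref{goal} under \eqref{vert}, in three steps. First, \eqref{zeta} and \eqref{sigma} give a bound for $q$ in $L^p$ for all large finite $p$. Second, this bound and \eqref{ueq} show that $u$ has slightly more than two vertical derivatives, in $L^2$ in time. Third, that is enough to put the right-hand side of \eqref{zeta} in $L^1_tL^\infty$, so $\zeta$ is bounded. Section \ref{sec:hor} treats $\nu_h>0$.

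\section{Preliminaries}\label{sec:pre}
Functions in this section are smooth, with all spatial derivatives in $L^2$.

\subsection{Function spaces}
Let $\chi$ be a smooth even function on $\R$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The vertical Littlewood--Paley operators have symbols
\[
P_0=\chi(m),\qquad P_j=\chi(2^{-j}m)-\chi(2^{1-j}m),\quad j\ge1 .
\]
The horizontal ones, $P_j^h$, are defined in the same way with $k$ in place of $m$. Time norms are taken over $(0,T)$. For $L\ge0$ we write
\[
\wn{f}=\|e^{-Lt}f\|_{L^2_tL^p}.
\]
We often use $H^{3/2}(\R^3)\subset L^p$ and $\|\nabla V\|_{L^p}\le C\|q\|_{L^p}$, valid for $2\le p<\infty$. When $\varepsilon p>3$, the Bessel potential space $H^{\varepsilon,p}=(1-\Delta)^{-\varepsilon/2}L^p$ embeds in $L^\infty$ and is an algebra \cite{St}.

\subsection{Multiplier estimates}
Call a symbol $a(\eta)$ on $\R^d$ \emph{admissible} if it is smooth off the coordinate hyperplanes and $|\eta^\alpha\p^\alpha a(\eta)|\le B$ there for all $\alpha\in\{0,1\}^d$. By Lizorkin's theorem \cite{L}, such a multiplier is bounded on every mixed-norm Lebesgue space with exponents in $(1,\infty)$, with norm at most $CB$. On $\R^3$, the symbols $\operatorname{sgn}m$, $\xi_n/|\xi|$ and $\xi_l/k$ ($l=1,2$) are admissible, and so are their products.

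We write $\cM F$ for any finite sum of fixed admissible multipliers on $\R^3$ applied to the components of $F$. Let
\[
\cT f(t)=\int_0^te^{-(t-t')\Gamma}f(t')\,dt',\qquad\text{so that}\qquad \psi=e^{-t\Gamma}\psi_0+\cT N .
\]

\begin{lemma}\label{max}
Assume \eqref{vert}. For $1<p<\infty$ there is a constant $C$, independent of $T$ and $L\ge0$, such that
\begin{equation}\label{mr}
\wn{\Gamma_0\cT f}+L^{1/2}\wn{\Gamma_0^{1/2}\cT f}\le C\wn{f}.
\end{equation}
In addition, for every $r$,
\begin{equation}\label{free}
\|\Gamma_0^{1/2}e^{-t\Gamma}f\|_{L^2_tH^r}\le\|f\|_{H^r},\qquad
\|\Gamma_0e^{-t\Gamma}f\|_{L^1_tL^\infty}\le C\|\hat f\|_{L^1}.
\end{equation}
\end{lemma}

\subsection{Commutator and logarithmic estimates}
\begin{lemma}\label{com}
For $j\ge1$ and $1<p<\infty$,
\begin{align}
\|[P_j,u\cdot\nh]f\|_{L^p}&\le C2^{-j}\|u_z\|_{L^{2p}}\|\nh f\|_{L^{2p}},\label{c1}\\
\|P_j(u\otimes V)\|_{L^p}&\le C\|V\|_{L^\infty}\sum_{i\ge\max(j-3,0)}\|P_iV\|_{L^p}.\label{c2}
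\end{align}
\end{lemma}

The next lemma contains anisotropic versions of the inequalities of Brezis--Gallouet \cite{BG} and Beale--Kato--Majda \cite{BKM}.

\begin{lemma}\label{log}
For $4\le p<\infty$ and $s>5/2$,
\begin{align}
\|V\|_{L^\infty}^2&\le C\Big(1+\|V\|_{H^1}^2+\|\nh V\|_{L^2}\|\nh V_z\|_{L^2}\log\big(e+\|\nabla V\|_{L^p}\big)\Big),\label{l1}\\
\|\nh u\|_{L^\infty}&\le C\Big(1+\|u\|_{L^\infty}+\|\zeta\|_{L^\infty}\log\big(e+\|V\|_{H^s}\big)\Big).\label{l2}
\end{align}
\end{lemma}

\subsection{Some basic energy inequalities}
\begin{lemma}\label{en}
Let $\dv_hu=0$ and $4\le p<\infty$.
\begin{itemize}
\item[(a)] If $a_1,a_2,a_3\ge0$ and $f_t+u\cdot\nh f-\sum_ia_i\p_i^2f=\sum_ia_i\p_iF_i$, then
\[
\|f(t)\|_{L^p}^2\le\|f(0)\|_{L^p}^2+\frac{p-1}2\sum_ia_i\int_0^t\|F_i\|_{L^p}^2\,dt' .
\]
\item[(b)] If $f_t+u\cdot\nh f-f_{zz}=R$, then $\|f(t)\|_{L^\infty}\le\|f(0)\|_{L^\infty}+\|R\|_{L^1_tL^\infty}$.
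\item[(c)] If, in the setting of (b), $\hat f$ is supported in $2^{j-1}\le|m|\le2^{j+1}$, then
\[
\wn f\le C2^{-j}\|f(0)\|_{L^p}+\frac{C}{L+4^j}\wn R,
\]
where $C$ depends only on $p$.
\end{itemize}
\end{lemma}

\section{Bounds without horizontal viscosity}\label{sec:vert}
Throughout this section we assume \eqref{vert}.

\subsection{$L^p$ estimate}
\begin{proposition}\label{Lp}
For every $4\le p<\infty$,
\[
\sup_{t\le T}\big(\|q(t)\|_{L^p}+\|V(t)\|_{W^{1,p}}+\|V(t)\|_{L^\infty}\big)\le K .
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{en}(a) to \eqref{zeta} with $(a_1,a_2,a_3)=(0,0,1)$ and
\[
F_3=(1-\kappa)g_z+\sum_{i,l}\p_i\p_l\Delta^{-1}S_{il}.
\]
Apply it to \eqref{sigma} with $(a_1,a_2,a_3)=(1,1,\kappa)$ and
\[
F_i=\p_ig-\sum_l\p_z\p_l\Delta^{-1}S_{il}\quad(i=1,2),\qquad F_3=g_z .
\]
Since $q=\zeta+\sigma$ and $\|S_{il}\|_{L^p}\le C\|V\|_{L^\infty}\|q\|_{L^p}$, we get
\[
\|q(t)\|_{L^p}^2\le K+C\int_0^t\big(\|\nabla g\|_{L^p}^2+\|V\|_{L^\infty}^2\|q\|_{L^p}^2\big)\,dt' .
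\]
The corrector satisfies
\[
\nabla g=\Gamma_0e^{-t\Gamma}V_0+\Gamma_0\cT\nabla N .
\]
By \eqref{free} and $\Gamma_0^{1/2}\le|\xi|$, the first term is bounded in $L^2_tH^{3/2}\subset L^2_tL^p$ by $C\|V_0\|_{H^{5/2}}$. For the second we use \eqref{mr} on $(0,t)$ with $L=0$, together with
\[
\|\nabla N\|_{L^p}\le C\|\nabla(u\otimes V)\|_{L^p}\le C\|V\|_{L^\infty}\|q\|_{L^p}.
\]
Thus $y(t)=e+\|q(t)\|_{L^p}^2$ satisfies
\[
y(t)\le K+C\int_0^t\|V\|_{L^\infty}^2\,y\,dt'
\le K+K\int_0^t\big(1+\|\nh V_z\|_{L^2}\big)\,y\log y\,dt',
\]
where we used \eqref{l1} and \eqref{basic}. By \eqref{basic} again, $\int_0^T\|\nh V_z\|_{L^2}\,dt\le K$. Gronwall's inequality, applied to the logarithm of the right-hand side, gives $y\le K$. The bounds for $V$ follow from $\|V\|_{L^2}+\|\nabla V\|_{L^p}\le K$.
\end{proof}

\subsection{Vertical regularity}
Set $\delta=\min(s-\frac52,\frac12)$. By Sobolev embedding,
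\begin{equation}\label{data}
\|P_je^{-t\Gamma}V_0\|_{L^p}\le C\|P_jV_0\|_{H^{3/2}}\le K2^{-(1+\delta)j},\qquad t\ge0,\ j\ge0 .
\end{equation}

\begin{proposition}\label{vreg}
For every $4\le p<\infty$ and $j\ge0$,
\[
\|P_ju\|_{L^2_tL^p}\le K2^{-(2+\delta)j}.
\]
\end{proposition}

\begin{proof}
Let $L\ge1$ be a parameter. Until it is fixed at the end of the proof, the constants do not depend on it. Define
\[
Z=\sup_{j\ge0}2^{(1+\delta)j}\wn{P_jV},
\]
which is finite since the solution is smooth on $[0,T]$. Proposition \ref{Lp} gives $\|P_0V\|_{L^2_tL^p}\le K$, so we may assume $j\ge1$. By \eqref{c2} and Proposition \ref{Lp},
\begin{equation}\label{prod}
\wn{P_j(u\otimes V)}\le K2^{-(1+\delta)j}Z .
\end{equation}

\medskip\noindent{\bf Estimate for $\theta$.}
We have $\theta=e^{-t\Gamma}\theta_0+\cT N_z$. The identity
\[
\frac{m\,\xi_l\xi_n}{|\xi|^2}=\Gamma_0^{1/2}\cdot\operatorname{sgn}m\cdot\frac{\xi_l}{k}\cdot\frac{\xi_n}{|\xi|},\qquad l=1,2,
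\]
and \eqref{Veq} show that $N_z=\Gamma_0^{1/2}\cM(u\otimes V)$. Hence \eqref{mr}, \eqref{data} and \eqref{prod} give
\begin{equation}\label{th}
\wn{P_j\theta}\le K2^{-(1+\delta)j}\big(1+L^{-1/2}Z\big).
\end{equation}

\medskip\noindent{\bf Estimate for $u$.}
By \eqref{ueq}, $f=P_ju$ solves $f_t+u\cdot\nh f-f_{zz}=R_1+R_2+R_3$, where
\[
R_1=P_jE-[P_j,u\cdot\nh]u,\qquad
R_2=(1-\kappa)P_jMe^{-t\Gamma}u_0,\qquad
R_3=(1-\kappa)P_j\cT M\nh^\perp N .
\]
By Bernstein's inequality, \eqref{E}, \eqref{c1} and Proposition \ref{Lp} with exponent $2p$,
\[
\|R_1(t)\|_{L^p}\le C2^{-j}\|q(t)\|_{L^{2p}}^2\le K2^{-j}.
\]
For $R_2$, note that $M|\hat u_0|\le m^2k|\hat\psi_0|=|m|\,\Gamma_0^{1/2}|\hat V_0|$. So \eqref{free} and \eqref{data} give
\[
\wn{R_2}\le C\|R_2\|_{L^2_tH^{3/2}}\le C2^j\|P_jV_0\|_{H^{3/2}}\le K2^{-\delta j}.
\]
For $R_3$, the identity
\[
M\,\frac{\xi_i\xi_l\xi_n}{|\xi|^2}=m\,\Gamma_0\cdot\frac{\xi_i\xi_l}{k^2}\cdot\frac{m\,\xi_n}{|\xi|^2},\qquad i,l=1,2,
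\]
shows that $M\nh^\perp N=\p_z\Gamma_0\cM(u\otimes V)$. By \eqref{mr}, Bernstein's inequality and \eqref{prod},
\[
\wn{R_3}\le C2^j\wn{P_j(u\otimes V)}\le K2^{-\delta j}Z .
\]
Lemma \ref{en}(c), applied to each component of $f$, and \eqref{data} now yield
\begin{equation}\label{uu}
\wn{P_ju}\le K2^{-(2+\delta)j}+K\,\frac{2^{-\delta j}}{L+4^j}\,Z .
\end{equation}

\medskip\noindent{\bf Conclusion.}
Since $2^j/(L+4^j)\le L^{-1/2}$, the estimates \eqref{th} and \eqref{uu} imply
\[
Z\le K+KL^{-1/2}Z .
\]
Fix $L=1+4K^2$, with the constant $K$ of this inequality. Then $Z\le2K$. Inserting this in \eqref{uu} and using $e^{-Lt}\ge e^{-LT_0}$ proves the proposition.
\end{proof}

\subsection{$L^\infty$ estimate}
\begin{proposition}\label{Linf}
We have
\[
\sup_{t\le T}\|\zeta(t)\|_{L^\infty}+\|u_z\|_{L^1_tL^\infty}\le K .
\]
\end{proposition}

\begin{proof}
Take $\varepsilon=\delta/4$, $p=16/\delta$ and $\cX=H^{\varepsilon,p}$. Since $\varepsilon p=4$, the space $\cX$ is an algebra contained in $L^\infty$. The operators $\cM$ are bounded on $\cX$, and \eqref{mr} holds with $\cX$ in place of $L^p$, because all these operators commute with $(1-\Delta)^{\varepsilon/2}$.

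By Proposition \ref{Lp} and interpolation,
\[
\|u\|_{\cX}\le K,\qquad
\|P_ju\|_{\cX}\le C\|P_ju\|_{L^p}^{1-\varepsilon}\|u\|_{W^{1,p}}^{\varepsilon}\le K\|P_ju\|_{L^p}^{1-\varepsilon}.
\]
We have $(2+\delta)(1-\varepsilon)\ge2+\delta/4$. Hence H\"older's inequality in time and Proposition \ref{vreg} give
\[
\|u_{zz}\|_{L^2_t\cX}\le C\sum_{j\ge0}4^j\|P_ju\|_{L^2_t\cX}\le K\sum_{j\ge0}2^{-\delta j/4}\le K .
\]
Translations are isometries of $\cX$, so Taylor's formula gives $\|u_z\|_{\cX}\le2h^{-1}\|u\|_{\cX}+h\|u_{zz}\|_{\cX}$ for every $h>0$. Thus $\|u_z\|_{\cX}^2\le C\|u\|_{\cX}\|u_{zz}\|_{\cX}$. This proves the bound for $u_z$. With the algebra property it also gives
\begin{equation}\label{key}
\|\p_z(u\otimes u_z)\|_{L^2_t\cX}\le K .
\end{equation}

\medskip\noindent{\bf Estimate for $H$.}
By \eqref{H}, $H=\cM\,\p_z(u\otimes u_z)$. Hence $\|H\|_{L^1_tL^\infty}\le K$ by \eqref{key}.

\medskip\noindent{\bf Estimate for $g_{zz}$.}
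We have
\[
g_{zz}=\Gamma_0e^{-t\Gamma}\sigma_0+\Gamma_0\cT N_{zz},\qquad
N_{zz}=-\Delta^{-1}I_{zz}-\p_z^2\Delta^{-1}J_z .
\]
The formulas for $I$ and $J$ show that $N_{zz}=\cM\,\p_z(u\otimes u_z)$. So \eqref{free}, \eqref{mr} and \eqref{key} give
\[
\|g_{zz}\|_{L^1_tL^\infty}\le C\|\hat\sigma_0\|_{L^1}+K\|N_{zz}\|_{L^2_t\cX}\le K .
\]
Here $\|\hat\sigma_0\|_{L^1}\le C\|V_0\|_{H^s}$, because $s-1>3/2$.

Lemma \ref{en}(b), applied to \eqref{zeta}, now bounds $\zeta$.
\end{proof}

\noindent{\bf Proof of \eqref{goal} when $\nu_h=0$.}
Let $\ell(t)=\log(e+\|V(t)\|_{H^s})$. By \eqref{Hs}, \eqref{l2} and Propositions \ref{Lp} and \ref{Linf},
\[
\ell(t)\le K+C\int_0^t\big(\|u_z\|_{L^\infty}+\|\nh u\|_{L^\infty}\big)\,dt'\le K+K\int_0^t\ell\,dt' .
\]
Gronwall's inequality gives \eqref{goal}. \hfill$\square$

\section{Bounds with horizontal viscosity}\label{sec:hor}
Now let $\nu_h>0$, with the other coefficients nonnegative. In view of \eqref{Hs}, the following proposition gives \eqref{goal} and completes the proof of Theorem \ref{main}.

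\begin{proposition}
If $\nu_h>0$, then $\sup_{t\le T}\|\nabla q(t)\|_{L^2}+\|\nabla u\|_{L^1_tL^\infty}\le K$.
\end{proposition}

\begin{proof}
With the unitary Fourier transform, put
\[
D=\|\nabla\nh u\|_{L^2}=\big\|k^2|\xi|\hat\psi\big\|_{L^2},\qquad
X=\|\nabla q\|_{L^2}=\big\||\xi|^3\hat\psi\big\|_{L^2},\qquad
Y=\big\|k^2|\xi|^2\hat\psi\big\|_{L^2}.
\]
By \eqref{basic}, $\int_0^TD^2\,dt\le K$. Differentiating \eqref{QG} and testing with $\nabla q$, we find
\[
\frac12\frac d{dt}X^2+\nu_hY^2\le\int|\nh u|\,|\nh q|^2\,dx+\int|u_z|\,|\nh q|\,|q_z|\,dx=:A_1+A_2 .
\]
Plancherel's identity and the Cauchy--Schwarz inequality give
\[
\|u_{zz}\|_{L^2}^2\le\|\nh q\|_{L^2}^2\le DX,\qquad \|\nh^2q\|_{L^2}=Y .
\]
Ladyzhenskaya's inequality on each horizontal plane then yields
\begin{equation}\label{lad}
\|\nh q\|_{L^2_zL^4_h}^2\le C\|\nh q\|_{L^2}\|\nh^2q\|_{L^2}\le C(DX)^{1/2}Y .
\end{equation}

\medskip\noindent{\bf Estimate for $A_1$.}
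We have $\|\nh u\|_{L^\infty_zL^2_h}^2\le2\|\nh u\|_{L^2}\|\nh u_z\|_{L^2}\le KD$. By \eqref{lad},
\[
A_1\le KDX^{1/2}Y\le\frac{\nu_h}4Y^2+KD^2X .
\]

\medskip\noindent{\bf Estimate for $A_2$.}
The anisotropic Sobolev inequality $\|f\|_{L^6}^3\le C\|\nh f\|_{L^2}^2\|f_z\|_{L^2}$ implies
\[
\|f\|_{L^\infty_zL^4_h}^4\le4\|f\|_{L^6}^3\|f_z\|_{L^2}\le C\|\nh f\|_{L^2}^2\|f_z\|_{L^2}^2 .
\]
For $f=u_z$ this gives $\|u_z\|_{L^\infty_zL^4_h}\le CD^{3/4}X^{1/4}$. Therefore
\[
A_2\le\|u_z\|_{L^\infty_zL^4_h}\|\nh q\|_{L^2_zL^4_h}\,X\le CDX^{3/2}Y^{1/2}\le\frac{\nu_h}4Y^2+KD^{4/3}X^2 .
\]

Combining the two estimates,
\[
\frac d{dt}X^2+\nu_hY^2\le K(1+D^2)(1+X^2),
\]
so $\sup_{t\le T}X^2+\int_0^TY^2\,dt\le K$. Finally, $(1+k)^{-1}(1+|\xi|)^{-1}\in L^2(\R^3)$, and hence
\[
\|\nabla u\|_{L^\infty}\le C\big\|(1+k)(1+|\xi|)\,k|\xi|\hat\psi\big\|_{L^2}\le C\big(\|q\|_{L^2}+X+D+Y\big).
\]
Integration in time finishes the proof.
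\end{proof}

\appendix
\section{Proofs of the linear estimates}

\subsection{Proof of Lemma \ref{max}}
Consider the positive functions $a$, smooth off the coordinate planes of $\R^3$, such that $|\xi^\alpha\p^\alpha a|\le C_\alpha a$ for all $\alpha$. This class contains each $\xi_n^2$ and is closed under sums, products and real powers. It therefore contains $\Gamma$, $\Gamma_0$ and $\Gamma_0^{1/2}$.

Let $L>0$, $\eta=(\tau,\xi)$ and $b(\eta)=i\tau+L+\Gamma(\xi)$. Since $|b|\ge\max(|\tau|,L,\Gamma)$, we have $|\eta^\alpha\p^\alpha b|\le C_\alpha|b|$. It follows that $|\eta^\alpha\p^\alpha b^{-1}|\le C_\alpha|b|^{-1}$, uniformly in $L$. As $\Gamma_0\le\Gamma$, the symbols
\[
\frac{\Gamma_0}{b}\qquad\text{and}\qquad\frac{L^{1/2}\Gamma_0^{1/2}}{b}
\]
are admissible on $\R^4$, uniformly in $L$. Extend $f$ by zero outside $(0,T)$. Then $e^{-Lt}\cT f$ is obtained from $e^{-Lt}f$ by the space-time multiplier $b^{-1}$, and Lizorkin's theorem gives \eqref{mr}. The case $L=0$ follows by letting $L\to0$.

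Both bounds in \eqref{free} follow on the Fourier side from $\int_0^\infty\Gamma_0e^{-t\Gamma}\,dt\le1$.

\subsection{Proof of Lemma \ref{com}}
Let $\varphi_j$ be the convolution kernel of $P_j$ on $\R$, and let $e_3$ be the vertical unit vector. Then
\[
[P_j,u\cdot\nh]f(x)=\int_\R\varphi_j(y)\,\big(u(x-ye_3)-u(x)\big)\cdot\nh f(x-ye_3)\,dy .
\]
Since $\|u(\cdot-ye_3)-u\|_{L^{2p}}\le|y|\,\|u_z\|_{L^{2p}}$ and $\int|y\varphi_j(y)|\,dy\le C2^{-j}$, we obtain \eqref{c1}.

For \eqref{c2}, let $V^\flat=\sum_{0\le i\le j-4}P_iV$, and define $u^\flat$ in the same way. The spectrum of $u^\flat\otimes V^\flat$ lies in $|m|\le2^{j-2}$, so
\[
P_j(u\otimes V)=P_j\big((u-u^\flat)\otimes V+u^\flat\otimes(V-V^\flat)\big).
\]
It remains to use $\|u^\flat\|_{L^\infty}\le C\|V\|_{L^\infty}$.

\subsection{Proof of Lemma \ref{log}}
Bernstein's inequality in the horizontal variables gives
\[
\|P_j^hV\|_{L^\infty}^2\le C4^j\|P_j^hV\|_{L^\infty_zL^2_h}^2\le C4^j\|P_j^hV\|_{L^2}\|P_j^hV_z\|_{L^2}.
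\]
For $j=0$ this is at most $C\|V\|_{H^1}^2$. For $j\ge1$ it is at most $C\|P_j^h\nh V\|_{L^2}\|P_j^h\nh V_z\|_{L^2}$. Two applications of the Cauchy--Schwarz inequality yield
\[
\Big(\sum_{j=1}^n\|P_j^hV\|_{L^\infty}\Big)^2\le Cn\,\|\nh V\|_{L^2}\|\nh V_z\|_{L^2}.
\]
By Morrey's inequality and $1-3/p\ge1/4$, we also have $\sum_{j>n}\|P_j^hV\|_{L^\infty}\le C2^{-n/4}\|\nabla V\|_{L^p}$. The choice $n=\lceil4\log_2(e+\|\nabla V\|_{L^p})\rceil$ proves \eqref{l1}.

Next, $\|P_0^h\nh u\|_{L^\infty}\le C\|u\|_{L^\infty}$. Since $u=\nh^\perp\Delta_h^{-1}\zeta$ and $H^s\subset C^{1+\delta}$ with $\delta=\min(s-\frac52,\frac12)$,
\[
\|P_j^h\nh u\|_{L^\infty}\le C\min\big(\|\zeta\|_{L^\infty},\,2^{-\delta j}\|V\|_{H^s}\big),\qquad j\ge1 .
\]
Use the first bound for $j\le\delta^{-1}\log_2(e+\|V\|_{H^s})$ and the second for larger $j$. Summing gives \eqref{l2}.

\subsection{Proof of Lemma \ref{en}}
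For (a), multiply the equation by $|f|^{p-2}f$ and integrate. The transport term vanishes, and
\[
\frac1p\frac d{dt}\|f\|_{L^p}^p=-(p-1)\sum_ia_i\int|f|^{p-2}\big((\p_if)^2+F_i\,\p_if\big)\,dx
\le\frac{p-1}4\|f\|_{L^p}^{p-2}\sum_ia_i\|F_i\|_{L^p}^2 .
\]
This gives (a). Part (b) is the maximum principle.

For (c) we use an inequality of the type introduced by Danchin \cite{D}. Write $f=h_z$, where $\|h\|_{L^p}\le C2^{-j}\|f\|_{L^p}$. Then
\[
\|f\|_{L^p}^p=-(p-1)\int h\,|f|^{p-2}f_z\,dx\le C2^{-j}\|f\|_{L^p}^{p/2}\Big(\int|f|^{p-2}f_z^2\,dx\Big)^{1/2}.
\]
Hence $\int|f|^{p-2}f_z^2\,dx\ge c\,4^j\|f\|_{L^p}^p$. Testing the equation with $|f|^{p-2}f$, we obtain
\[
\|f(t)\|_{L^p}\le e^{-c4^jt}\|f(0)\|_{L^p}+\int_0^te^{-c4^j(t-t')}\|R(t')\|_{L^p}\,dt' .
\]
Multiplying by $e^{-Lt}$ and applying Young's inequality in time proves (c).

\end{document}
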